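\documentclass[a4paper,10pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Om}{\Omega}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{A short proof of the sharp threshold for sign change\\
in Poisson's equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Let $\Om\subset\R^m$ be open with finite measure, let $0<\gamma<1$, and
for $A\subset\Om$ let $v\in H_0^1(\Om)$ solve $-\Delta v=\gamma-{\bf 1}_A$.
Van den Berg and Bucur proved that $v$ takes negative values whenever
$|A|>\gamma|\Om|$, and that this threshold cannot be lowered. We prove the
first assertion with one test function, and the second with one explicit
subsolution. No symmetrisation, regularity theory or covering theorem is
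needed. The test function also gives a lower bound for the negative part
of $v$ above the threshold.
\end{abstract}

\begin{center}
\textbf{Keywords}: Poisson's equation, sign changing source, truncation,
subsolution.
\end{center}

\section{Introduction}\label{sec1}

Let $\Om$ be a non-empty open subset of $\R^m$, $m\ge1$, whose Lebesgue
measure $|\Om|$ is finite, and fix $\gamma\in(0,1)$. We do not require
$\Om$ to be bounded, connected or smooth. Poincar\'e's inequality holds in
$H_0^1(\Om)$. So for each measurable $A\subset\Om$ the problem
\begin{equation*}
-\Delta v=\gamma{\bf 1}_{\Om\setminus A}-(1-\gamma){\bf 1}_A
=\gamma-{\bf 1}_A,\qquad v\in H_0^1(\Om),
\end{equation*}
has exactly one weak solution $v=v_{\Om,A,\gamma}$, characterised by
\begin{equation}\label{weak}
\int_\Om Dv\cdot D\varphi=\gamma\int_\Om\varphi-\int_A\varphi,
\qquad \varphi\in H_0^1(\Om).
\end{equation}

The source takes both signs, and one may ask how large $A$ can be if $v$
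is to remain non-negative. The sign of such potentials matters, for
example, in the spectral theory of the Pauli operator \cite{HKS}.
Sufficient conditions for positivity with more general sources are given
in \cite{DH}. The following quantity was introduced by van den Berg and
Bucur \cite{vdBB}.

\begin{definition}
$\mathfrak C_+(\Om,\gamma)$ is the infimum of all $c\ge0$ such that
${\rm essinf}\,v_{\Om,A,\gamma}<0$ for every measurable $A\subset\Om$
with $|A|>c$. Equivalently,
\begin{equation*}
\mathfrak C_+(\Om,\gamma)=\sup\{|A|:\ A\subset\Om\textup{ measurable},\
v_{\Om,A,\gamma}\ge0\textup{ a.e.}\}.
\end{equation*}
\end{definition}

This note gives a new proof of their Theorem 1, which determines
$\mathfrak C_+$. The other theorems of \cite{vdBB}, on a lower threshold
$\mathfrak C_-$ and on the optimal location of $A$, are not treated here.

\begin{theorem}[van den Berg and Bucur]\label{the1}
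If $\Om\subset\R^m$ is non-empty and open, $|\Om|<\infty$, and
$0<\gamma<1$, then
$$\mathfrak C_+(\Om,\gamma)=\gamma|\Om|.$$
\end{theorem}

In \cite{vdBB} the upper bound is deduced from Talenti's comparison
theorem \cite{T} and an analysis of the radial problem. For the lower
bound, $\Om$ is almost filled with disjoint balls, an annulus is placed in
each of them, and an extension lemma carries positivity from the union of
the balls to $\Om$.

If $\Om$ is bounded and smooth, then the upper bound follows from the
divergence theorem, since $v\ge0$ forces $\partial v/\partial n\le0$. The
classical substitute on rough sets is to test with $\min\{1,tv\}$ and to
let $t\to\infty$. Truncations of this kind underlie Talenti's theorem (see
\cite{BL} for a recent use with sign changing data), and are closely
related to Kato's inequality up to the boundary \cite{BP}. However, this
test function only gives $\int_{\{v>0\}}(\gamma-{\bf 1}_A)\ge0$. The set
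$\{v=0\}$ then requires a separate argument, such as interior $H^2$
regularity together with the vanishing of derivatives on level sets. We
avoid that step by putting a cut-off function $\psi$ inside the
truncation, and testing with $\min\{1,\psi+tv\}$.

For the lower bound we take $A$ to be a union of thin parallel strips, and
multiply a periodic function of one variable by the same $\psi$. This
produces a non-negative subsolution on all of $\Om$ at once. Cutting off a
fast one-dimensional oscillation is a standard device in the calculus of
variations, where it shows that quasiconvexity implies rank-one convexity
\cite{Mo,Mu}, and we have borrowed it from there. No result of the papers
cited so far is used in the proofs.

The test function also measures the failure of positivity. We write
$w^\pm=\max\{\pm w,0\}$.

\begin{theorem}\label{the2}
Let $\Om$ and $\gamma$ be as in Theorem \textup{\ref{the1}}. If
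$A\subset\Om$ is measurable, and $\psi\in H_0^1(\Om)$ satisfies
$\psi\le1$, then
$$\int_A\psi\le\gamma|\Om|+\bigg(\int_\Om|D\psi|^2\bigg)^{1/2}
\bigg(\int_A v_{\Om,A,\gamma}^-\bigg)^{1/2}.$$
\end{theorem}

Section \ref{sec2} contains the whole proof of Theorem \ref{the1}.
Theorem \ref{the2} and some consequences are proved in Section \ref{sec3}.

\section{Proof of Theorem \ref{the1}}\label{sec2}

Besides Poincar\'e's inequality we use only the truncation rule for
Sobolev functions \cite[Chapter 1]{HKM}: if $w\in H_0^1(\Om)$ and $a\ge0$,
then $(w-a)^+\in H_0^1(\Om)$ and $D(w-a)^+={\bf 1}_{\{w>a\}}Dw$.

\begin{proof}
Given a compact set $K\subset\Om$, we let $\psi\in C_c^\infty(\Om)$ be
such that $0\le\psi\le1$, and $\psi=1$ on $K$.

\medskip\noindent\textbf{Upper bound.}
Suppose that $v=v_{\Om,A,\gamma}\ge0$, and let $K\subset A$ be compact.
For $t>0$ put
$$\varphi=\min\{1,\psi+tv\}\in H_0^1(\Om).$$
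At almost every point $D\varphi$ equals either $0$ or $D\psi+tDv$. Since
$t|Dv|^2+Dv\cdot D\psi\ge-|D\psi|^2/(4t)$, in both cases
\begin{equation}\label{square}
Dv\cdot D\varphi\ge-\frac{|D\psi|^2}{4t}.
\end{equation}
As $v\ge0$ we have $\psi\le\varphi\le1$. Hence, by \eqref{weak} and
\eqref{square},
$$|K|\le\int_A\varphi=\gamma\int_\Om\varphi-\int_\Om Dv\cdot D\varphi
\le\gamma|\Om|+\frac1{4t}\int_\Om|D\psi|^2.$$
Letting $t\to\infty$, and then taking the supremum over $K$, we obtain
$|A|\le\gamma|\Om|$.

\medskip\noindent\textbf{Lower bound.}
Let $K\subset\Om$ be compact, let $0<\theta<\gamma$, and put
$S=\Z+[0,\theta)$. The function ${\bf 1}_S-\theta$ is $1$-periodic with
mean zero. Integrating it twice, with suitable constants of integration,
gives a $1$-periodic function $p\ge0$ with Lipschitz derivative such that
$p''={\bf 1}_S-\theta$ a.e. For $n\ge1$ and $s\in[0,1]$ define
$$A=\{x\in K:\ nx_1+s\in S\},\qquad u(x)=n^{-2}\,\psi(x)\,p(nx_1+s).$$
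Then $u$ is non-negative, has compact support in $\Om$, and has Lipschitz
gradient. By the product rule, there is a constant $C$ depending only on
$\psi$ and $p$ such that, almost everywhere,
$$-\Delta u\le\psi(x)\big(\theta-{\bf 1}_S(nx_1+s)\big)+\frac Cn
\le\theta-{\bf 1}_A+\frac Cn.$$
Fix $n$ with $C/n\le\gamma-\theta$, so that
$-\Delta u\le\gamma-{\bf 1}_A$. With $v=v_{\Om,A,\gamma}$ and
$\varphi=(u-v)^+$, \eqref{weak} gives
$$\int_\Om|D\varphi|^2=\int_\Om D(u-v)\cdot D\varphi
=\int_\Om(-\Delta u-\gamma+{\bf 1}_A)\varphi\le0.$$
Thus $\varphi=0$, that is, $v\ge u\ge0$. This holds for every $s$, and by
Fubini's theorem the mean of $|A|$ over $s\in[0,1]$ is $\theta|K|$. Hence
$\mathfrak C_+(\Om,\gamma)\ge\theta|K|$. We conclude by letting
$\theta\uparrow\gamma$ and $|K|\uparrow|\Om|$.
\end{proof}

\section{Proof of Theorem \ref{the2}, and further remarks}\label{sec3}

\begin{proof}[Proof of Theorem \textup{\ref{the2}}]
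Put $v=v_{\Om,A,\gamma}$, and let $\varphi=\min\{1,\psi+tv\}$ as before.
Inequality \eqref{square} does not depend on the sign of $v$, and now
$\psi-tv^-\le\varphi\le1$. So \eqref{weak} yields
$$\int_A\psi\le\gamma|\Om|+t\int_Av^-+\frac1{4t}\int_\Om|D\psi|^2.$$
It remains to take the infimum over $t>0$.
\end{proof}

\begin{remark}
Let $d$ denote the distance to $\partial\Om$, and suppose that
$|\{x\in\Om:d(x)<r\}|\le Lr$ for all $r>0$. The function
$\psi=\min\{1,d/r\}$ belongs to $H_0^1(\Om)$, and satisfies
$\int_A\psi\ge|A|-Lr$ and $\int_\Om|D\psi|^2\le L/r$. If
$\delta=|A|-\gamma|\Om|>0$, then Theorem \ref{the2} with $r=\delta/(3L)$
gives
$$\int_Av_{\Om,A,\gamma}^-\ge\frac{4\delta^3}{27L^2}.$$
The exponent $3$ cannot be improved in general. Indeed, let $\Om=(-1,1)$,
$0<\delta\le\gamma(1-\gamma)$, and $A=\{x\in\Om:d(x)<\gamma+\delta/2\}$.
Then $v_{\Om,A,\gamma}=\frac12(1-\gamma)d^2-\frac12\delta d$ on $A$, and
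the integral above equals $\delta^3/(6(1-\gamma)^2)$.
\end{remark}

\begin{remark}
The inequality $-\Delta u\le\gamma-{\bf 1}_A$ in Section \ref{sec2}
remains true if $A$ is replaced by a measurable subset. Hence every number
in $[0,\gamma|\Om|)$ is the measure of a set $A$ with compact closure in
$\Om$ for which $v_{\Om,A,\gamma}\ge0$.
\end{remark}

\begin{remark}
In \cite{vdBB}, $\mathfrak C_+$ is also defined for open sets of infinite
measure whose Dirichlet spectrum is bounded away from $0$. There
$v_{\Om,A,\gamma}$ is the limit, as $R\to\infty$, of the solutions on
$\Om\cap\{|x|<R\}$. Our $u$ is a subsolution on each of these sets as soon
as it contains the support of $\psi$. So the bound
$\mathfrak C_+(\Om,\gamma)\ge\theta|K|$ persists, and
$\mathfrak C_+(\Om,\gamma)=\infty=\gamma|\Om|$ in this case.
\end{remark}

\begin{thebibliography}{99}

\bibitem{vdBB} M. van den Berg, D. Bucur, Sign changing solutions of
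Poisson's equation. Proc. Lond. Math. Soc. 121 (2020), 513--536.
arXiv:1804.00903.

\bibitem{BP} H. Brezis, A. C. Ponce, Kato's inequality up to the boundary.
Commun. Contemp. Math. 10 (2008), 1217--1241.

\bibitem{BL} D. Bucur, R. S. Laugesen, Elliptic rearrangement for Poisson
equations with mean-zero data. arXiv:2610.29783 (2026).

\bibitem{DH} J. I. D\'iaz, J. Hern\'andez, Beyond the classical strong
maximum principle: sign-changing forcing term and flat solutions.
arXiv:2308.02626 (2023).

\bibitem{HKM} J. Heinonen, T. Kilpel\"ainen, O. Martio, Nonlinear
potential theory of degenerate elliptic equations. Oxford University
Press, New York (1993).

\bibitem{HKS} B. Helffer, H. Kova\v{r}\'ik, M. P. Sundqvist, On the
semiclassical analysis of the ground state energy of the Dirichlet Pauli
operator III: magnetic fields that change sign. Lett. Math. Phys. 109
(2019), 1533--1558.

\bibitem{Mo} C. B. Morrey, Quasi-convexity and the lower semicontinuity of
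multiple integrals. Pacific J. Math. 2 (1952), 25--53.

\bibitem{Mu} S. M\"uller, Variational models for microstructure and phase
transitions. Lecture Notes in Mathematics 1713, Springer, Berlin (1999),
85--210.

\bibitem{T} G. Talenti, Elliptic equations and rearrangements. Ann. Scuola
Norm. Sup. Pisa Cl. Sci. (4) 3 (1976), 697--718.

\end{thebibliography}
\end{document}
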